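\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\UJac}{\mathscr{J}}
\newcommand{\Jbar}{\overline{\mathscr{J}}}
\newcommand{\Jbd}{\overline{\mathscr{J}}_{\mathrm{bd}}}
\newcommand{\Jlb}{\overline{\mathscr{J}}_{\mathrm{bd,lb}}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
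\newtheorem{question}[proposition]{Question}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{One chart for the compactified universal Jacobian of double covers of $\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we cover Erman and Wood's compactification $\Jbd^{2,g,n}$ of the universal Jacobian of double covers of $\P^1$ by a single affine space. This gives a short and elementary proof of their theorem that $\Jbd^{2,g,n}$ is smooth, irreducible and unirational, with the universal Jacobian as a dense open substack. The same chart shows that $\Jbd^{2,g,n}$ is universally closed, and it yields the Picard groups of both stacks for all $g>0$ and all $n$. The main ingredient is a normal form for a linear binary quadratic form whose rank $2$ bundle is equipped with a nowhere vanishing section.
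\end{abstract}

\maketitle

\section{Introduction}

Line bundles on a hyperelliptic curve can be written down as triples of polynomials, and one would like to have equally concrete coordinates when the curve moves and degenerates. In this paper, we give one system of such coordinates that reaches every point of a compactified universal Jacobian. Let $\UJac^{2,g,n}$ be the stack of pairs $(f:C\to\P^1,M)$, where $f$ is a double cover by a smooth curve of genus $g$ and $M$ is a line bundle of degree $n$ on $C$.

A \defi{linear binary quadratic form} on a scheme, or simply a \defi{form}, consists of a rank $2$ vector bundle $V$, a line bundle $L$, and a section $p$ of $\Sym^2V\otimes L$. Wood's extension of Gauss composition \cite{Wood} attaches to $(f,M)$ a form on $\P^1$ with $V=f_*M$. Erman and Wood \cite{EW} compactify $\UJac^{2,g,n}$ by the stack $\Jbd^{2,g,n}$ of all forms of the appropriate degrees for which $\Sym^2V\otimes L$ is globally generated. For fixed $V$ and $L$ the forms make up a vector space, so the whole difficulty is that the splitting type of $V$ jumps in families.

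\begin{question}\label{question}
Is there one family of forms, with freely varying coefficients, that gives a smooth cover of all of $\Jbd^{2,g,n}$?
\end{question}

Earlier work deals with the jumping through the moduli stack of vector bundles on $\P^1$. In \cite[\S5]{EW}, an open part of that stack is presented by means of a Quot scheme, and $\Jbd^{2,g,n}$ is identified with the quotient by $\G_m$ of a vector bundle over it. Smoothness and irreducibility are then imported from the stack of bundles. Unirationality, universal closedness and the Picard groups come from a second construction, the stratification by splitting type, which determines the Picard groups when $n-g$ is even. Larson \cite{Larson} starts from the same vector bundle description and uses the intersection theory of the stack of bundles. Among other results, she finds $\Pic(\UJac^{2,g,n})$ for $g\geq2$ and both parities.

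We answer Question~\ref{question} directly and read off all of these statements from the answer. We choose a nowhere vanishing section of $V$, together with two vectors over the point $\infty$. The transition matrix of $V$ then has a unique normal form, and the conditions for $p$ to be regular are a triangular system, which we solve by inspection. The general facts behind this construction are the splitting of vector bundles on $\P^1$ and cohomology and base change. It uses no Quot scheme, no deformation theory, no stratification, and no property of the stack of vector bundles. The algebraicity of $\Jbd^{2,g,n}$ is one of its consequences.

The ideas that we combine are old. Writing a globally generated bundle on a curve as an extension of its determinant by a trivial bundle goes back to Serre and Atiyah \cite{Atiyah}, and it is a standard route to the irreducibility and unirationality of moduli of bundles with fixed determinant. A family of extensions also appears in the connectedness proof of \cite[Thm.~3.1]{EW}. Polynomial triples as coordinates on hyperelliptic Jacobians are due to Jacobi and Mumford \cite[Ch.~IIIa]{Mumford}. Recently Rayan \cite{Rayan} has used sections of $V$ to construct birational models of the related moduli spaces of stable twisted Higgs bundles. What we add is the observation that, with the right rigidification, the moduli problem is represented by an affine space, and that this affine space is the complement of three explicit loci in a vector bundle over $\Jbd^{2,g,n}$.

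\subsection{Overview of results}
We work over any field $\kk$ of characteristic different from $2$. As in \cite{EW}, \defi{unirational} means dominated by a rational variety. Our main goal is a new proof of the following result, which is \cite[Thm.~5.1]{EW}.

\begin{theorem}[Erman--Wood]\label{thm:main}
Let $g\geq0$ and $n\in\Z$. Then $\Jbd^{2,g,n}$ is a smooth, irreducible, unirational Artin stack, and $\UJac^{2,g,n}$ is open and dense in it. In particular, $\UJac^{2,g,n}$ is unirational.
\end{theorem}

In \S\ref{sec:chart} we deduce this from an explicit smooth surjection
\[
\A^{4g+7}\to\Jbd^{2,g,n}\quad(n\text{ even}),\qquad\qquad
\A^{4g+6}\to\Jbd^{2,g,n}\quad(n\text{ odd}).
\]
Contracting the chart to its origin proves that $\Jbd^{2,g,n}$ is universally closed \cite[Prop.~5.2]{EW}. In \S\ref{sec:Pic} we use the chart to show that
\[
\Pic(\Jbd^{2,g,n})\cong\Z^3\qquad\text{and}\qquad\Pic(\UJac^{2,g,n})\cong\Z^2\oplus\Z/(8g+4)\Z
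\]
for all $g>0$ and all $n$. This recovers \cite[Thm.~7.2]{EW} and Larson's extension of it to odd $n-g$ by a single argument. No result of \cite{EW} or \cite{Larson} is used in our proofs, and the Appendix proves the part of Wood's correspondence that we need.

\section{Background and setup}\label{sec:setup}

This section fixes notation and locates $\UJac^{2,g,n}$ among all forms. Throughout, $g\geq 0$.

\subsection{Bundles on $\P^1$}\label{subsec:bundles}
Let $z$ be the coordinate on $\P^1$, let $U_0=\P^1\setminus\{\infty\}$, and let $U_\infty=\P^1\setminus\{0\}$. We take $\O(m)$ to be $\O(m\cdot\infty)$, which has generator $1$ on $U_0$ and generator $z^m$ on $U_\infty$. For a $\kk$-scheme $S$ we write $\pi:\P^1_S\to S$ for the projection. If $F$ is a vector bundle on $\P^1_S$, then $F|_\infty$ denotes its restriction to $\{\infty\}\times S=S$.

Over a field, every vector bundle on $\P^1$ is a sum of line bundles $\O(m)$ \cite{HM}. If $H^1$ of every fiber of $F$ vanishes, then $\pi_*F$ is a vector bundle whose formation commutes with base change \cite[Thm.~III.12.11]{Hartshorne}. Applying this to $N(-m)$ shows that a line bundle $N$ of degree $m$ on the fibers is isomorphic to $\pi^*(N|_\infty)\otimes\O(m)$. Since the automorphisms of $N$ are the units on $S$, we obtain:
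\begin{equation}\label{eqn:rigid}
\text{each generator of $N|_\infty$ is sent to $z^m|_\infty$ by a unique isomorphism $N\cong\O(m)$.}
\end{equation}

\subsection{Double covering pairs and the definition of $\Jbd^{2,g,n}$}
A \defi{double cover} is a finite locally free morphism $f:C\to B$ of degree $2$. A quasi-coherent $\O_C$-module $M$ is \defi{traceable} if $f_*M$ is locally free of rank $2$ and each local section of $f_*\O_C$ has the same trace on $f_*M$ as on $f_*\O_C$. We then call $(f,M)$ a \defi{double covering pair}. Line bundles are traceable, because they are trivial locally on $B$.

Given a form $(V,L,p)$, set $N=\wedge^2V\otimes L$. If $p=ax^2+bxy+cy^2$ in a local basis $x,y$ of $V$ and a local trivialization of $L$, then the functions $b^2-4ac$ glue to a section $\disc_p$ of $N^{\otimes2}$. The following statement from \cite{Wood} is proved in \S\ref{sec:appendix}.

\begin{proposition}\label{prop:Wood}
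Double covering pairs of a $\kk$-scheme $B$ are equivalent to forms on $B$, compatibly with base change. Under this equivalence $f_*M=V$ and $f_*\O_C=\O_B\oplus N^{-1}$, and $C$ has local equation $\tau^2=\disc_p$. The module $M$ is a line bundle if and only if $p$ vanishes nowhere.
\end{proposition}

For a form on $\P^1$, let $d=\deg V$ and $k=\deg L$. Taking Euler characteristics, we find that $C$ has arithmetic genus $g$ and $\chi(M)-\chi(\O_C)=n$ exactly when
\[
d=n-g-1\qquad\text{and}\qquad k=2g+2-n.
\]
In this case $\deg N=d+k=g+1$.

\begin{definition}[\cite{EW}]
Let $\Jbar^{2,g,n}(S)$ be the groupoid of forms on $\P^1_S$ with these degrees on every fiber. Let $\Jbd^{2,g,n}(S)$ consist of the forms such that on every fiber $V\cong\O(i)\oplus\O(j)$ with $i\leq j$ and $2i+k\geq0$.
\end{definition}

Both are stacks, by descent for vector bundles. Replacing $(V,L,p)$ by $(V(m),L(-2m),p)$ changes $n$ by $2m$ and $k$ by $-2m$. It preserves $C$ and $2i+k$, and it tensors $M$ with $f^*\O(m)$. So we may and do assume that
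\begin{equation}\label{eqn:normalize}
k\in\{0,1\},\qquad d=g+1-k\geq0.
\end{equation}
The condition $2i+k\geq0$ now says that $i\geq0$, that is, that $V$ is globally generated on each fiber.

\subsection{The discriminant}\label{subsec:disc}
Let $\Lambda$ be the line bundle $N|_\infty$ on $\Jbar^{2,g,n}$. Then $\disc_p$ is a binary form of degree $2g+2$ with coefficients in $\Lambda^{\otimes2}$. The discriminant of such a binary form is homogeneous of degree $4g+2$ in the coefficients, so $\Delta:=\disc(\disc_p)$ is a section of $\Lambda^{\otimes(8g+4)}$. The next lemma collects elementary observations also made in \cite[\S4]{EW}.

\begin{lemma}\label{lem:open}
The stack $\UJac^{2,g,n}$ is the locus $\Delta\neq0$ in $\Jbar^{2,g,n}$. Over an algebraically closed field, $\O(i)\oplus\O(j)$ with $i\leq j$ and $i+j=d$ carries a form with $\Delta\neq0$ if and only if $2i+k\geq0$. Hence $\UJac^{2,g,n}$ is a nonempty open substack of $\Jbd^{2,g,n}$.
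\end{lemma}

\begin{proof}
Since $C$ is flat over the base, we may check smoothness on geometric fibers. By the Jacobian criterion, $\tau^2=\disc_p$ is smooth exactly when $\disc_p$ has no multiple zero, that is, when $\Delta\ne0$. The curve is connected because $h^0(\O\oplus\O(-g-1))=1$. A zero of $p$ is a multiple zero of $\disc_p$, so $\Delta\neq0$ also forces $M$ to be a line bundle.

On $\O(i)\oplus\O(j)$, the coefficients $a,b,c$ of $p$ are binary forms of degrees $2i+k$, $g+1$ and $2j+k$. If $2i+k<0$, then $a=0$ and $\disc_p=b^2$ has a multiple zero. Otherwise we may take $b=0$ and $ac$ squarefree. The second case occurs for $(i,j)=(0,d)$.
\end{proof}

\section{The chart, and properties of $\Jbd^{2,g,n}$}\label{sec:chart}

The results of this section are the following.

\begin{theorem}\label{thm:chart}
There is a smooth surjective morphism $\A^{d+3g+6}\to\Jbd^{2,g,n}$, representable by schemes. Every family in $\Jbd^{2,g,n}(S)$ lifts to $\A^{d+3g+6}$ Zariski locally on $S$.
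\end{theorem}

\begin{proposition}\label{prop:closed}
The morphism $\Jbd^{2,g,n}\to\Spec\kk$ is universally closed.
\end{proposition}

The affine space will parametrize forms with the following extra structure.

\begin{definition}\label{defn:framing}
A \defi{framing} of a pair $(V,L)$ on $\P^1_S$ consists of sections $x$ of $V$, $v$ of $V|_\infty$, and $\ell$ of $L|_\infty$, such that
\begin{enumerate}
\item $x$ vanishes nowhere on $\P^1_S$,
\item $x|_\infty\wedge v$ vanishes nowhere on $S$, and
\item $\ell$ vanishes nowhere on $S$.
\end{enumerate}
Let $X$ be the stack of forms $(V,L,p)$ in $\Jbd^{2,g,n}$ together with a framing of $(V,L)$.
\end{definition}

Here are the basic examples. Let $A$ be a $\kk$-algebra and let
\begin{equation}\label{eqn:e}
e=e_1z^{-1}+\dots+e_dz^{-d},\qquad e_1,\dots,e_d\in A.
\end{equation}
Let $V_e$ be the bundle on $\P^1_A$ with basis $x,y$ on $U_0$ and basis $x,w$ on $U_\infty$, glued by
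\[
w=z^d(y+ex).
\]
We frame $(V_e,\O(k))$ by $(x,w|_\infty,z^k|_\infty)$. Each fiber of $V_e$ is an extension of $\O(d)$ by $\O$, so it has no nonzero map to a line bundle of negative degree. It therefore has no negative summand, and is globally generated.

\begin{lemma}\label{lem:normal}
Let $(V,L)$ be a framed pair on $\P^1_A$ of degrees $d$ and $k$. Then it is isomorphic to the framed pair $(V_e,\O(k))$ for a unique $e$ as in \eqref{eqn:e}, and the isomorphism is unique.
\end{lemma}

\begin{proof}
By \eqref{eqn:rigid}, $\ell$ and $v$ determine unique isomorphisms $L\cong\O(k)$ and $V/\O x\cong\O(d)$. Lift the generators $1$ and $z^d$ of $\O(d)$ to sections $y$ and $w$ of $V$ over $U_0$ and $U_\infty$, with $w|_\infty=v$. Then $z^{-d}w-y=ex$ for some $e\in A[z,z^{-1}]$. The other choices of lifts are $y+rx$ and $w+r'x$ with $r\in A[z]$ and $r'\in z^{-1}A[z^{-1}]$, and they replace $e$ by $e-r+z^{-d}r'$. Exactly one pair $(r,r')$ removes all terms of degree $\geq0$ and all terms of degree $<-d$.
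\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
We first show that $X$ is an affine space. By Lemma~\ref{lem:normal}, $X(A)$ is equivalent, functorially in $A$, to the set of pairs $(e,p)$ with $p$ a section of $\Sym^2V_e\otimes\O(k)$. Over $U_0$ we have $p=ax^2+bxy+cy^2$ with $a,b,c\in A[z]$. Substituting $y=z^{-d}w-ex$ gives
\[
p=(a-be+ce^2)\,x^2+z^{-d}(b-2ce)\,xw+z^{-2d}c\,w^2 .
\]
This extends over $U_\infty$ if and only if the three coefficients lie in $z^kA[z^{-1}]$. Writing $\deg$ for the highest power of $z$ that occurs, the conditions are
\begin{equation}\label{eqn:conditions}
\deg c\leq2d+k,\qquad\deg(b-2ce)\leq d+k,\qquad\deg(a-be+ce^2)\leq k.
\end{equation}
Let $[h]_{>m}$ be the sum of the terms of degree greater than $m$ in a Laurent polynomial $h$. Since $k\geq0$, the solutions of \eqref{eqn:conditions} are given by
\begin{equation}\label{eqn:solution}
b=\beta+[2ce]_{>d+k},\qquad a=\alpha+[be-ce^2]_{>k},
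\end{equation}
where $\alpha,\beta,c$ are arbitrary polynomials of degrees at most $k$, $d+k$ and $2d+k$. These have $3(d+k)+3=3g+6$ coefficients. Together with $e_1,\dots,e_d$, they give an isomorphism $X\cong\A^{d+3g+6}$.

Next consider the map $X\to\Jbd^{2,g,n}$ that forgets the framing, and let $(V,L,p)$ be a family over $S$. The fibers of $V$ have no $H^1$, so arbitrary triples $(x,v,\ell)$ are represented by the total space of the vector bundle
\begin{equation}\label{eqn:E}
\EE=\pi_*V\oplus V|_\infty\oplus L|_\infty
\end{equation}
on $S$. The conditions in Definition~\ref{defn:framing} are open, the first because $\P^1$ is proper. Thus $S\times_{\Jbd^{2,g,n}}X$ is an open subscheme of a vector bundle over $S$, and so it is smooth over $S$.

Finally, over the residue field of a point of $S$ we have $V\cong\O(i)\oplus\O(j)$ with $i,j\geq0$. The section $x=(1,z^j)$ vanishes nowhere, and we can complete it to a framing. Any local section of $\EE$ through this framing is a framing near the given point.
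\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any two families over $S$ lift to $X$ Zariski locally, so their sheaf of isomorphisms is locally a base change of the morphism of finite type $\kk$-schemes $X\times_{\Jbd^{2,g,n}}X\to X\times X$. Hence the diagonal is representable, and $\Jbd^{2,g,n}$ is an Artin stack with the affine space $X$ as a smooth cover. It is therefore smooth, irreducible and unirational. By Lemma~\ref{lem:open}, $\UJac^{2,g,n}$ is a nonempty open substack. So it is dense, and it is covered by a nonempty open subset of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $T$ be a $\kk$-scheme, and let $Z\subseteq X\times T$ be the preimage of a closed subset of $\Jbd^{2,g,n}\times T$. The two sets have the same image in $T$. Each geometric fiber $Z_t$ is closed, and membership in it depends only on the isomorphism class of the unframed form.

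Suppose that $(e,p)\in Z_t$. Rescaling $L$ shows that $(e,\lambda p)\in Z_t$ for all $\lambda\ne0$, so $(e,0)\in Z_t$. Rescaling $x$ gives $V_{\lambda e}\cong V_e$, so in the same way $(0,0)\in Z_t$. The image of $Z$ in $T$ is thus the preimage of $Z$ under the zero section $T\to X\times T$, and this is closed.
\end{proof}

\begin{example}
Let $g=1$ and $n=4$, so that $d=2$ and $k=0$. Take the line in $X$ given by $e=tz^{-1}$, $\alpha=1$, $\beta=0$ and $c=z^4-1$. Then \eqref{eqn:solution} yields
\[
p=(1+t^2z^2)x^2+2tz^3xy+(z^4-1)y^2,\qquad\disc_p=4(1+t^2z^2-z^4).
\]
For $t\neq0$ the section $y=z^{-2}w-tz^{-1}x$ has a simple zero at $\infty$ and no other zero, so $V_e\cong\O(1)\oplus\O(1)$. For $t=0$ we have $V_e\cong\O\oplus\O(2)$. Thus one formula describes a family of line bundles on genus $1$ curves across a jump of the splitting type.
\end{example}

\begin{remark}
Lemma~\ref{lem:normal} and the smoothness and surjectivity of the forgetful map do not depend on the value of $k$. The full stack $\Jbar^{2,g,n}$ is the increasing union of the open substacks where $V(m)$ is globally generated on fibers. After twisting, each of these has a smooth cover by the affine scheme of solutions of \eqref{eqn:conditions}, which is connected by the contraction used above. This reproves that $\Jbar^{2,g,n}$ is a connected Artin stack \cite[Thm.~3.1(1)]{EW}. For $k\leq-2$, however, the last condition in \eqref{eqn:conditions} also requires the coefficients of $z^{-1},\dots,z^{k+1}$ in $be-ce^2$ to vanish. On $\Jbd^{2,g,n}$ no such equations occur.
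\end{remark}

\section{Picard groups}\label{sec:Pic}

Picard groups of stacks of covers are often computed by removing divisors from a vector bundle, as in \cite{AV,EW,Larson}. We apply the method in the opposite direction, since for us it is the complement $X$ whose Picard group is known. Let $\Jlb^{2,g,n}\subseteq\Jbd^{2,g,n}$ be the open substack where $M$ is a line bundle.

\begin{theorem}\label{thm:Pic}
Let $g>0$ and $n\in\Z$.
\begin{enumerate}
\item $\Pic(\Jbd^{2,g,n})\cong\Z^3$.
\item $\Pic(\UJac^{2,g,n})\cong\Z^2\oplus\Z/(8g+4)\Z$, with torsion subgroup generated by $\Lambda$.
\item The restriction map $\Pic(\Jbd^{2,g,n})\to\Pic(\Jlb^{2,g,n})$ is an isomorphism.
\end{enumerate}
\end{theorem}

From now on $g>0$, so that $d\geq1$. The bundles \eqref{eqn:E} form a vector bundle over $\Jbd^{2,g,n}$, whose total space we also call $\EE$. Let $D_r\subseteq\EE$ be the reduced closed substack where condition ($r$) of Definition~\ref{defn:framing} fails. Then
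\[
X=\EE\setminus(D_1\cup D_2\cup D_3).
\]
All three parts of the theorem come from the next lemma.

\begin{lemma}\label{lem:sequence}
The $D_r$ are distinct prime divisors, and the section $s=(x|_\infty\wedge v)\otimes\ell$ of the pullback of $\Lambda$ has divisor $D_2+D_3$. If $\UU\subseteq\Jbd^{2,g,n}$ is a nonempty open substack with preimage $U\subseteq X$, then there is an exact sequence
\[
\O(U)^\times\xrightarrow{\ \mathrm{div}\ }\Z D_1\oplus\Z D_2\oplus\Z D_3\longrightarrow\Pic(\UU)\longrightarrow0,
\]
compatible with shrinking $\UU$.
\end{lemma}

\begin{proof}
We may check the first sentence after pulling $\EE$ back to the chart. Locally $\ell$ is a fiber coordinate of $\EE$. Since $\pi_*V\to V|_\infty$ is surjective, $x|_\infty\wedge v$ is locally the determinant of a $2\times2$ matrix of four other fiber coordinates. So these two equations cut out distinct prime divisors.

The locus $\{x(q)=0\}$ in $\EE\times\P^1$ is the kernel of the surjection of vector bundles $\pi^*\EE\to V$. It is thus irreducible of dimension $\dim\EE-1$. Its projection onto $D_1$ has finite fibers where $x\neq0$, and such points exist because $h^0(V)=d+2>2$. Hence $D_1$ is a prime divisor. It is not $D_2$ or $D_3$, since those contain the triples $(x,0,0)$ with $x$ nowhere vanishing.

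Each $D_r$ contains the zero section, so it meets the smooth irreducible stack $\EE|_\UU$. A line bundle on $\EE|_\UU$ is trivial on $U$, because $U$ is open in an affine space. A trivialization is a rational section with divisor of the form $\sum m_rD_r$, so the bundle is $\O(\sum m_rD_r)$. This bundle is trivial exactly when $\sum m_rD_r$ is the divisor of a unit on $U$. We obtain the exact sequence with $\Pic(\EE|_\UU)$ in place of $\Pic(\UU)$.

These two groups agree by homotopy invariance. Indeed, on a vector bundle over a smooth scheme, every line bundle is isomorphic to the pullback of its restriction to the zero section (see \cite[Prop.~II.6.6]{Hartshorne} for the local statement). All units come from the base, so there is exactly one such isomorphism that is the identity along the zero section. By this uniqueness the isomorphisms glue, and they descend to any smooth stack.
\end{proof}

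On $X$ the section $s$ trivializes $\Lambda$, so $\delta:=\Delta/s^{8g+4}$ is a polynomial in the coordinates of the chart. It is the discriminant of $b^2-4ac$, regarded as a binary form of degree $2g+2$.

\begin{proof}[Proof of Theorem~\ref{thm:Pic}]
(1) Apply Lemma~\ref{lem:sequence} with $U=X$, whose units are constant.

(2) Here $U=\{\delta\neq0\}$ by Lemma~\ref{lem:open}. The polynomial $\delta$ is irreducible by Lemma~\ref{lem:irred} below, so $\O(U)^\times=\kk^\times\delta^{\Z}$. Since $\Delta$ has no zeros on $\UJac^{2,g,n}$, the divisor of $\delta$ over this substack is $-(8g+4)(D_2+D_3)$. The element $D_2+D_3$ belongs to a basis of $\Z^3$, and it represents $\Lambda$.

(3) Here $U$ is the locus where $p$ vanishes nowhere. For each $e$, the rank $3$ bundle $\Sym^2V_e\otimes\O(k)$ is globally generated. So its sections vanishing at a given point of $\P^1$ have codimension $3$, and those vanishing somewhere have codimension at least $2$. Thus $X\setminus U$ has codimension at least $2$, and the units on $U$ are constant.
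\end{proof}

It remains to prove the irreducibility used in (2). As in \cite[Lemma~7.6]{EW}, the idea is to sweep out the zero locus by moving the singular point.

\begin{lemma}\label{lem:irred}
If $g>0$, then the polynomial $\delta$ is irreducible.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. We first show that $\Delta$ is irreducible as a polynomial on the space of forms on the one bundle $V=\O(\lfloor d/2\rfloor)\oplus\O(\lceil d/2\rceil)$. In a basis $x,y$ adapted to this splitting, the coefficients $a,b,c$ are arbitrary binary forms of fixed degrees, which are at least $g$, $g+1$ and $g+1$.

Let $Y$ be the set of $p$ with $z^2\mid\disc_p$. Write $p\equiv p_0+zp_1\pmod{z^2}$, where $p_0$ and $p_1$ are quadratic forms in $x,y$ over $\kk$. We claim that $p\in Y$ if and only if
\[
p_0+zp_1=m\,(um+zm')
\]
for some linear forms $m,m'$ and some $u\in\kk$. Such a product has discriminant divisible by $z^2$. Conversely, let $p\in Y$. If $p_0=0$, take $u=0$ and factor $p_1$. Otherwise $p_0$ is a nonzero square, and after a linear change of variables $p_0=x^2$. Then $\disc_p\equiv-4c_1z\pmod{z^2}$, where $c_1$ is the coefficient of $y^2$ in $p_1$. So $c_1=0$ and $x\mid p_1$, which proves the claim.

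The linear map $p\mapsto(p_0,p_1)$ is surjective because all three degrees are positive. Hence $Y$ is the product of an affine space with an image of $\A^5$, and it is irreducible. The group $\SL_2$ acts on the binary forms $a,b,c$ and is transitive on $\P^1$, so $\{\Delta=0\}=\SL_2\cdot Y$ is irreducible as well. Thus $\Delta$ is a power of an irreducible polynomial. Now take $b=0$ and $c=(z^2-t)h$, where the binary form $ah$ is squarefree and nonzero at $z=0$. The formula $\disc(PQ)=\pm\disc(P)\disc(Q)\Res(P,Q)^2$, with $P=z^2-t$ and $Q=-4ah$, shows that $\Delta$ has a simple zero at $t=0$. So the exponent is $1$.

Finally, suppose that $\delta=FG$ on $X$. The polynomial $\delta$ is homogeneous in the coefficients of $\alpha,\beta,c$, so the same holds for $F$ and $G$. For each fixed $e$, these coefficients are linear coordinates on the space of forms on $V_e$. By Theorem~\ref{thm:chart} we can choose $e$ with $V_e\cong V$, and we conclude that one factor, say $F$, has degree $0$ in them. Then $F$ is a polynomial in $e_1,\dots,e_d$ alone. By Lemma~\ref{lem:open}, every $V_e$ carries a form with $\Delta\neq0$. So $F$ has no zeros, and it is constant.
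\end{proof}

\section{Appendix: Double covering pairs when $2$ is invertible}\label{sec:appendix}

Wood \cite{Wood} establishes the correspondence between pairs and forms over an arbitrary base. When $2$ is invertible it reduces to linear algebra, as in the rank $2$ case of the spectral correspondence \cite{BNR}. We include the argument to keep the paper self-contained.

\begin{proof}[Proof of Proposition~\ref{prop:Wood}]
For a double cover $f:C\to B$, write $f_*\O_C=\O_B\oplus N^{-1}$, where the line bundle $N^{-1}$ is the kernel of the trace. By the Cayley--Hamilton theorem, elements of $N^{-1}$ have their squares in $\O_B$. So the cover is equivalent to the data of $N$ and a section $\sigma$ of $N^{\otimes2}$, and its local equation is $\tau^2=\sigma$.

A traceable module is then a rank $2$ bundle $V$ with a traceless map $\phi:V\to V\otimes N$ such that $\phi^2=\sigma$. Every traceless $\phi$ satisfies $\phi^2=-\det\phi$, so this equation merely determines $\sigma$. Double covering pairs are therefore equivalent to triples $(V,N,\phi)$ with $\phi$ traceless.

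Let $\End_0V$ be the bundle of traceless endomorphisms, and put $L=N\otimes(\wedge^2V)^{-1}$. Consider the natural map
\[
\Sym^2V\to\End_0V\otimes\wedge^2V,\qquad
uu'\mapsto\bigl(m\mapsto u\otimes(u'\wedge m)+u'\otimes(u\wedge m)\bigr).
\]
In a local basis it sends $ax^2+bxy+cy^2$ to the endomorphism
\[
\phi(x)=-bx-2cy,\qquad\phi(y)=2ax+by,
\]
so it is an isomorphism, and $\phi^2=b^2-4ac$. After tensoring with $L$, it identifies the forms $(V,L,p)$ with the triples $(V,N,\phi)$, and it gives $\sigma=\disc_p$. Each step respects isomorphisms and base change.

If $p$ is nonzero at a point of $B$, then $\phi$ is nonzero and traceless there, so it is not a scalar. Hence there is a local section $m$ of $V$ such that $m,\phi(m)$ is a basis near that point, and $m$ generates $M$ freely. If $p$ vanishes at a point with residue field $K$, then the fiber of $f_*\O_C$ is $K[\tau]/(\tau^2)$, and $\tau$ acts by zero on the fiber of $V$. So $M$ is not a line bundle.
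\end{proof}

\end{document}
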